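\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{choices}[thm]{Data}

\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[The Weil-\'etale homotopy type]{The Weil-\'etale homotopy type of an arithmetic scheme}
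\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morin computed the fundamental group of the Weil-\'etale topos of a number ring. We extend his theorem to all dimensions and all degrees. The Weil-\'etale topos of any arithmetic scheme is locally connected over the topos of locally compact spaces, and its homotopy type is that of an explicit topological pro-category, glued to the archimedean fibre. For a normal flat scheme, the fundamental group is the Weil group of the function field modulo inertia. We characterize the schemes all of whose connected \'etale schemes have a locally compact fundamental pro-group. Finally, we show that no higher homotopy pro-group is locally compact if the scheme has a point of characteristic zero. In particular none of them vanishes, even for $\Spec\Z$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T$ be the topos of sheaves on the category of locally compact Hausdorff spaces. Building on Lichtenbaum's work \cite{Li}, Morin \cite{M} attached a Weil-\'etale topos $\bar U_W\to\T$ to each connected $\bar U$ which is \'etale over the compactified spectrum of a number ring. His main theorem says that $\bar U_W$ is connected and locally connected over $\T$, and that its fundamental group is a projective system of locally compact groups, obtained from the Weil group by killing inertia at the points of $\bar U$. In this paper we extend that theorem to all arithmetic schemes and to the whole homotopy type, and we determine how far local compactness persists.

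An \emph{arithmetic scheme} is a separated scheme $Y$ of finite type over $X=\Spec\Z$. We write $\bar Y=(Y,D)$, where $D$ is any open subset of $Y(\C)/G_\R$, and we denote by $\tilde D$ the preimage of $D$ in $Y(\C)$. The empty set gives $Y$ itself, and the largest $D$ gives the Artin--Verdier compactification. With $\bar X=X\cup\{\infty\}$, the Weil-\'etale topos of Flach and Morin \cite{FM} is
$$\bar Y_W:=\bar Y_{et}\times_{\bar X_{et}}\bar X_W .$$
By \cite[Theorem 1.1 i)]{FM}, the topoi of \cite{M} are special cases.

In Section \ref{s-topos} we construct a projective system of topological categories $\sW_\alpha$, the \emph{Weil category} of $Y$. Its objects are the geometric points of $Y$, and its arrows are specializations equipped with a lift to the Weil group. We write $B_{\sW_\alpha}$ for the classifying topos of $\sW_\alpha$ and $|\sW_\alpha|$ for the realization of its nerve. The homotopy type $\Pi$ over $\T$ is computed in Section \ref{s-type}.

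\begin{thm}\label{A}
Let $Y$ be any connected arithmetic scheme.
\begin{enumerate}
\item[(i)] The topos $\bar Y_W$ is connected and locally connected over $\T$.
\item[(ii)] One has $Y_W\simeq\varprojlim B_{\sW_\alpha}$ and $\Pi(Y_W)\simeq\{|\sW_\alpha|\}_\alpha$.
\item[(iii)] There is a homotopy push-out
$$\begin{CD}
\Sing(\tilde D)\hq W_\R @>>> \Pi(Y_W)\\
@VVV @VVV\\
\Sing(D)\times B\R @>>> \Pi(\bar Y_W).
\end{CD}$$
\end{enumerate}
\end{thm}

Section \ref{s-pi1} deals with the fundamental group. Suppose that $Y$ is normal, connected and flat over $\Z$, with function field $E$. The inertia groups at the points of $\bar Y$ lift to the group $W_E=G_E\times_{G_\Q}W_\Q$. Killing them gives a strict projective system $\underline W(\bar Y)$ of locally compact groups (Definition \ref{def-W}). In dimension one, the next result is Morin's theorem.

\begin{thm}\label{B}
Let $Y$ be normal, connected and flat over $\Z$, with geometric generic point $\eta$. Then $\pi_1(\bar Y_W,\eta)\simeq\underline W(\bar Y)$.
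\end{thm}

We call a pro-group of $\T$ \emph{locally compact} if it is isomorphic to a projective system of locally compact groups. For singular schemes the fundamental group need not be of this kind. An example is $\Spec\Z[u]/(u^2-pu)$. The exact condition involves the strict localizations $Y_{(\xi)}$.

\begin{thm}\label{C}
For a connected arithmetic scheme $Y$, the following are equivalent.
\begin{enumerate}
\item[(a)] The pro-group $\pi_1(\bar U_W)$ is locally compact for every $\bar U=(U,D')$ with $U$ connected and \'etale over $Y$.
\item[(b)] Either $Y_\Q$ is empty, or $Y_{(\xi)}\otimes\Q$ is non-empty and connected for every geometric point $\xi$ of $Y$.
\end{enumerate}
\end{thm}

One could hope that the higher homotopy groups of a number ring are locally compact as well, as they are for schemes over finite fields. We show in Section \ref{s-higher} that this fails in every degree.

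\begin{thm}\label{D}
Let $Y$ be a connected arithmetic scheme with $Y_\Q\neq\emptyset$. For every $n\geq2$, the pro-group $\pi_n(\bar Y_W)$ is not locally compact. In particular it is non-zero, and $\bar Y_W$ is never a $K(\pi,1)$.
\end{thm}

The Weil category is modelled on the Galois category of Barwick, Glasman and Haine \cite{BGH}, and Theorem \ref{A}(ii) is the Weil-\'etale counterpart of their exodromy and homotopy theorems. Their results concern coherent topoi, and the Weil-\'etale topos is not coherent; we deal with this in Lemma \ref{limit}. The use of finite levels $(L,S)$ goes back to \cite{Li}. The fibres and the generic point of $\bar Y_W$ were described in \cite{FM}, where the cohomology with real coefficients is computed for regular proper schemes.

Flach \cite{Fl} found that the integral Weil-\'etale cohomology of a number ring can be infinitely generated in even degrees $\geq4$. More recently Clausen \cite{Cl} constructed condensed homotopy types which have Weil groups as fundamental groups, compact higher homotopy groups and better cohomology. Theorem \ref{D} shows that the Weil-\'etale topos behaves differently, already in degree two. We study this topos as it stands and do not attempt to correct its cohomology.

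\tableofcontents

\section{Preliminaries}

\subsection{The topos $\T$}

The topos $\T$ is defined by the open cover topology. We suppress universes, and we identify a locally compact space with the sheaf it represents. The letter $T$ always denotes a compact space. Such spaces generate $\T$. Taking germs at the points $m\in T$ gives a conservative family of points of $\T$, one of which is $A\mapsto A(*)$. Every subobject of a discrete set in $\T$ is discrete, and hence so is every quotient. Given a topos $t:\E\to\T$, we often write $A$ for $t^*A$.

We use the following theorem of Mostert \cite{Mo}, in the form given in \cite[\S4.1]{M}.

\begin{thm}\label{mostert}
Let $G$ be a finite dimensional locally compact group and $H$ a closed subgroup. Then $H$ and $G/H$ are finite dimensional, and $G\to G/H$ has local sections. Thus $G/H$ is also the quotient in $\T$.
\end{thm}

If $G$ is moreover $\sigma$-compact, this applies to the orbit maps of any transitive action on a locally compact space, by the open mapping theorem.

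\subsection{Homotopy types over $\T$}

Let $\T_\infty$ be the hypercomplete $\infty$-topos attached to $\T$ (see \cite{HTT}). A \emph{coefficient} is an object $A$ of $\T_\infty$ which is $n$-truncated for some $n$. If $\E$ is a topos over $\T$ and $Z\in\E$, then $\Gamma(Z,A)$ and $\Gamma(\E,A)$ denote the spaces of sections of $t^*A$ over $Z$ and over the final object. Direct images of coefficients are taken in the $\infty$-categorical sense.

\begin{defn}
The homotopy type $\Pi(\E)$ is the pro-object of the category of coefficients which corepresents $A\mapsto\Gamma(\E,A)$.
\end{defn}

This is the pro-truncated shape of $\E$ relative to $\T$. We identify a pro-object of $\T_\infty$ with the system of its truncations. A $\T$-point $p$ of $\E$ gives pro-groups $\pi_n(\E,p)$ of $\T$. For a group $G$ of $\T$, we write $BG\in\T_\infty$ for its classifying stack and $P\hq G$ for a homotopy quotient. For a space $O$, we regard the singular homotopy type $\Sing(O)$ as a constant object of $\T_\infty$.

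Suppose that $t$ is connected and locally connected. Taking $A=BG$ shows that $\Hom(\pi_1(\E,p),G)$ is the set of classes of $G$-torsors trivialized at $p$. The functor $t^*$ preserves internal Homs \cite[C3.3.1]{Jo}, so a locally constant object with fibre $A\in\T$ amounts to a torsor under $\underline{\Aut}(A)$. Hence $\pi_1(\E,p)$ classifies the locally constant objects, and it is the fundamental group considered in \cite{M}.

\begin{rem}\label{kill}
Let $P\in\T_\infty$ be pointed and connected. The map $A\to\underline{\Map}(P,A)$ is an isomorphism for $A\in\T$. For $A=BG$ it is therefore a monomorphism, and a map $P\to BG$ lies in its image if and only if $\pi_1(P)\to G$ is trivial.
\end{rem}

\subsection{Layered categories}

By a \emph{layered category} we mean a small category $\sC$ with locally compact spaces of arrows $\sC(c,c')$, continuous composition and finitely many isomorphism classes, such that each $\sC(c,c)$ is a topological group. Let $B_\sC$ be the topos of families $Z(c)\in\T$ with an action $\sC(c,c')\times Z(c)\to Z(c')$. It is generated by the objects $h_c\times T$, where $h_c=\sC(c,-)$. Evaluation at $c$ is a $\T$-point of $B_\sC$. The isomorphism classes form a finite poset, which stratifies $B_\sC$ by the locally closed subtopoi $B_{\Aut(c)}$. If the sets $\sC(c,c')$ are finite, $B^{sm}_\sC$ denotes the topos of functors from $\sC$ to sets.

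For $Z\in B_\sC$, let $|Z|\in\T_\infty$ be the realization of the nerve of its category of elements,
$$[k]\longmapsto\coprod_{c_0,\dots,c_k}Z(c_0)\times\sC(c_0,c_1)\times\dots\times\sC(c_{k-1},c_k).$$
When $Z$ is the final object we write $|\sC|$.

\begin{lem}\label{bar}
For any coefficient $A$ one has $\Gamma(Z,A)\simeq\Map(|Z|,A)$. In particular $\Pi(B_\sC)\simeq|\sC|$.
\end{lem}

\begin{proof}
The functor $B\mapsto B\times h_c$ from $\T$ to $B_\sC$ is left adjoint to evaluation at $c$, and it preserves fibre products and covers. So the value at $c$ of a sheaf of spaces $\mathcal G$ on $B_\sC$ is the sheaf $B\mapsto\mathcal G(B\times h_c)$. In particular $\Gamma(B\times h_c,A)=\Map(B,A)$. Multiplying each summand of the nerve by $h_{c_k}$ gives the bar construction on $Z$. Its realization is $Z$, because it acquires an extra degeneracy after evaluation at any object. Taking sections of $A$ gives the result.
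\end{proof}

\begin{lem}\label{fibre}
Let $\sD\to\sG\leftarrow\sC$ be continuous functors between layered categories. Assume that $\sD$ and $\sG$ have finite sets of arrows between any two objects, and that $\sC\to\sG$ is full and bijective on objects. Then $\sW=\sD\times_\sG\sC$ is layered, and
$$\phi:B_\sW\longrightarrow\E:=B^{sm}_\sD\times_{B^{sm}_\sG}B_\sC$$
is an equivalence.
\end{lem}

\begin{proof}
If all endomorphisms are invertible, two objects are isomorphic as soon as there are arrows in both directions. Hence $\sC$ has the same poset as $\sG$, and $\sW$ is layered with the same poset as $\sD$. Pull back the stratification of $B^{sm}_\sD$ to $\E$. If $d$ lies over $c$, the stratum of $d$ is
$$B^{sm}_{\Aut_\sD(d)}\times_{B^{sm}_{\Aut_\sG(c)}}B_{\Aut_\sC(c)}.$$
Since $\Aut_\sC(c)\to\Aut_\sG(c)$ is onto, this topos classifies $\Aut_\sW(d)$-torsors (cf.\ \cite[\S3]{FM}). Thus $\phi$ is an equivalence over each stratum, and $\phi^*$ is conservative and faithful.

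Put $H_d=h^\sD_d\times_{h^\sG_c}h^\sC_c\in\E$. Composition gives maps $\sW(d,d')\times H_{d'}\to H_d$, and $\phi^*H_d=h_d^\sW$. For $Z\in B_\sW$, let $\Psi(Z)$ be the coequalizer of
$$\coprod_{d,d'}Z(d)\times\sW(d,d')\times H_{d'}\rightrightarrows\coprod_d Z(d)\times H_d .$$
Then $\phi^*\Psi\simeq\mathrm{id}$. As $\phi^*$ is conservative, $\Psi$ preserves colimits and finite limits. So it defines a morphism $\psi:\E\to B_\sW$ with $\psi\phi\simeq\mathrm{id}$. If $Q$ is pulled back from one of the two factors of $\E$, evaluation gives a natural map $\Psi\phi^*Q\to Q$, which becomes the identity after applying $\phi^*$. These maps are therefore isomorphisms, and they agree when $Q$ comes from $B^{sm}_\sG$. The universal property of $\E$ gives $\phi\psi\simeq\mathrm{id}$.
\end{proof}

\section{The Weil-\'etale topos}\label{s-topos}

\subsection{The Weil-\'etale topos of $\overline{\Spec\Z}$}

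\begin{choices}
We fix an algebraic closure $\bar\Q$ and a Weil group $W_\Q\to G_\Q$. For each place $v$ we fix an embedding $\bar\Q\subset\bar\Q_v$ and a compatible Weil map $\theta_v:W_{\Q_v}\to W_\Q$ (see \cite{Ta}).
\end{choices}

Let $W^1_v$ be the maximal compact subgroup of $W_{\Q_v}$, and put $W_{k(v)}=W_{\Q_v}/W^1_v$. The group $W^1_v$ maps onto the inertia group $I_v\subset G_\Q$. We denote the generic point of $\bar X$ by $0$, and we set $W^1_0=I_0=1$ and $W_{k(0)}=W_\Q$.

The topos $\bar X_W$ is defined in \cite[\S3.1]{M} by the following site $T_{\bar X}$. An object consists of a locally compact $W_{k(v)}$-space $Z_v$ for each $v\in\bar X$, and of continuous $W_{\Q_v}$-equivariant injections $f_v:Z_v\to Z_0$, almost all of which are homeomorphisms. The action on $Z_0$ must factor through some relative Weil group $W_{L/\Q}$. A family is a cover if it has local sections at every $v$. The \'etale site of $\bar X$ is the full subcategory of objects with $Z_0$ finite, and this inclusion defines $\bar X_W\to\bar X_{et}$ \cite[\S3.2]{M}.

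A \emph{level} is a pair $\lambda=(L,S)$, where $L\subset\bar\Q$ is a totally imaginary Galois number field and $S$ is a finite set of places containing $\infty$ and the primes ramified in $L$. Put $G_\lambda=\Gal(L/\Q)$ and $W_\lambda=W_{L/\Q}/\prod_{w\nmid S}\mathcal O_{L_w}^\times$. The group $W_\lambda$ is an extension of $G_\lambda$ by the $S$-id\`ele class group $C_{L,S}$. It is finite dimensional \cite[\S4.1]{M}, and $W_\Q=\varprojlim W_\lambda$. Let $J_v\subset W_\lambda$ and $\bar J_v\subset G_\lambda$ be the images of $W^1_v$. They are trivial for $v\notin S$. We shall use three further facts.
\begin{itemize}
\item The logarithm of the norm is a proper homomorphism $\deg:W_\lambda\to\R$. It identifies $W_{k(p)}$ with $\Z\log p$ and $W_{k(\infty)}$ with $\R$.
\item The positive reals, embedded diagonally at the infinite places of $L$, give a central homomorphism $z:\R\to C_{L,S}\subset W_\lambda$, normalized by $\deg z(r)=r$.
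\item The maps $G_\R\to G_\lambda$ and $W_\R\to W_\lambda$ are injective, because $L$ is totally imaginary and $S$ contains a prime.
\end{itemize}

Let $\bar\sC_\lambda$ be the layered category whose objects are the points of $\bar X$, with
$$\bar\sC_\lambda(v,u)=\begin{cases}W_\lambda/J_v&\text{if }u\notin S,\\ W_{k(v)}&\text{if }u=v\in S,\\ \emptyset&\text{otherwise.}\end{cases}$$
Composition is multiplication, with $W_{k(v)}$ acting on the right of $W_\lambda/J_v$ through $\theta_v$. Define $\bar\sG_\lambda$ in the same way from $G_\lambda$, $\bar J_v$ and the decomposition groups modulo inertia. The functor $\bar\sC_\lambda\to\bar\sG_\lambda$ is full. As $\lambda$ grows, these categories form projective systems whose transition functors are the identity on objects. We drop the bars when the object $\infty$ is removed.

\begin{prop}\label{base}
The morphism $\bar X_W\to\bar X_{et}$ is the projective limit of the morphisms $B_{\bar\sC_\lambda}\to B^{sm}_{\bar\sG_\lambda}$. The same holds without bars.
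\end{prop}

\begin{proof}
Let $T_\lambda\subset B_{\bar\sC_\lambda}$ be the full subcategory of functors with values in locally compact spaces on which all arrows act injectively. It is stable under finite limits. It contains the generators $h_v\times T$, since $\deg$ is injective on $W_{k(v)}$ for $v\in S$. So $T_\lambda$, with the local section topology, is a site for $B_{\bar\sC_\lambda}$. If $f_v$ is a homeomorphism, then $W^1_v$ acts trivially on $Z_0$. It follows that $T_{\bar X}=\varinjlim T_\lambda$. By \cite[VI.8.2.3]{SGA4}, it remains to see that the topology of $T_{\bar X}$ is generated by those of the $T_\lambda$.

Every object of $T_\lambda$ is covered in $T_\lambda$ by objects $Z=h_v\times T$, and every finite cover lies in some $T_\mu$. So it suffices to show that a cover $\{Z_i\to Z\}$ of such a $Z$ has a finite subcover. For each $u\in\bar X$, the points of $Z_u$ near which $Z_{i,u}\to Z_u$ has a section form an invariant open set, and $Z_u$ is cocompact under $W_{k(u)}$. Hence finitely many $Z_i$ cover at any given $u$. A finite family which covers at $0$ covers at almost all $u$, and the claim follows.

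The same argument with finite sets applies to $\bar X_{et}$. Removing $\infty$ amounts to passing to open subtopoi.
\end{proof}

\subsection{The \'etale topos}

A \emph{geometric point} of $Y$ is a morphism $\xi:\Spec\Omega\to Y$, where $\Omega$ is an algebraically closed extension of $\bar\Q$ or of the residue field $\bar{\mathbb F}_p$ of $\bar\Q_p$. We bound the cardinality of $\Omega$ by the continuum. The elements of $Y(\C)$ are geometric points.

Choose a partition of $Y$ into connected locally closed strata $Y_1,\dots,Y_r$ such that each $Y_1\cup\dots\cup Y_i$ is open. Call an \'etale sheaf of sets \emph{adapted} if it is finite and locally constant on each stratum. Given an adapted sheaf $\mathcal F$, let $\A$ be the full category of adapted quotients of adapted subsheaves of finite sums of powers $\mathcal F^n$, $n\geq0$. It is stable under finite limits and colimits. The categories $\A$ so obtained form a directed system, whose union is the category of constructible sheaves.

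Let $\sD_\A$ be the category whose objects are the geometric points of $Y$, and whose arrows are the natural transformations between their stalk functors on $\A$. The next lemma is a form of the exodromy theorem of \cite{BGH} (see also \cite{vD}). We include a proof for these particular finite levels.

\begin{lem}\label{exo}
The category $\sD_\A$ is layered, with finite sets of arrows. For $\xi$ in $Y_i$, the group $\Aut(\xi)$ is a quotient of $\pi_1(Y_i,\xi)$. Taking stalks identifies $\A$ with the category of functors from $\sD_\A$ to finite sets. Consequently $Y_{et}\simeq\varprojlim B^{sm}_{\sD_\A}$.
\end{lem}

\begin{proof}
Let $e\in(\mathcal F^n)_\xi$ enumerate $\mathcal F_\xi$. There are only finitely many adapted subsheaves of $\mathcal F^n$, so there is a smallest one $N_\xi$ containing $e$. For $\mathcal G\in\A$, consider the evaluation map $\Hom(N_\xi,\mathcal G)\to\mathcal G_\xi$ at $e$. Minimality applied to equalizers shows that it is injective. It is surjective for $\mathcal G=\mathcal F$. Surjectivity passes to finite products, sums and quotients, and by minimality to adapted subsheaves. So $N_\xi$ represents the stalk functor, and $\sD_\A(\xi,\xi')=(N_\xi)_{\xi'}$.

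Let $\xi$ lie in $Y_i$. Keep $N_\xi$ on the strata $Y_j$ with $j<i$, keep the $\pi_1(Y_i,\xi)$-orbit of $e$ on $Y_i$, and keep nothing on the other strata. This defines an adapted subsheaf containing $e$, which must be $N_\xi$. Hence $\pi_1(Y_i,\xi)\to\sD_\A(\xi,\xi)$ is onto. Points of the same stratum are isomorphic by Galois theory. Thus $\sD_\A$ is layered.

The functor of stalks is exact and conservative, sends $N_\xi$ to $h_\xi$, and is bijective on maps out of $N_\xi$. On both sides these objects are projective, and every object is a coequalizer of finite sums of them. So the functor is an equivalence. Finally, $Y_{et}$ and $B^{sm}_{\sD_\A}$ are the topoi of sheaves, for the topology of finite surjective families, on the constructible sheaves and on $\A$ respectively. We conclude by \cite[VI.8.2.3]{SGA4}.
\end{proof}

The sheaf $N_\xi$ is connected, since it has exactly two maps to the constant sheaf with two elements.

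\subsection{The Weil category}\label{weilcat}

Consider the pairs $\alpha=(\A,\lambda)$ such that $\A$ contains the pull-backs to $Y$ of all functors from $\sG_\lambda$ to finite sets. They form a directed set, cofinal in both variables. Restricting natural transformations gives a functor $\sD_\A\to\sG_\lambda$.

\begin{defn}
The Weil category of $Y$ is the projective system of layered categories $\sW_\alpha:=\sD_\A\times_{\sG_\lambda}\sC_\lambda$. We put $h^\alpha_\xi=\sW_\alpha(\xi,-)$.
\end{defn}

\begin{thm}\label{lim}
One has $Y_W\simeq\varprojlim_\alpha B_{\sW_\alpha}$ over $\T$.
\end{thm}

\begin{proof}
We have $Y_W=Y_{et}\times_{X_{et}}X_W$, and projective limits commute with fibre products. Now apply Proposition \ref{base}, Lemma \ref{exo} and Lemma \ref{fibre}.
\end{proof}

In particular each geometric point of $Y$ gives a $\T$-point of $Y_W$. Put $\sW=\varprojlim\sW_\alpha$. The arrows $\xi\to\xi'$ of $\varprojlim\sD_\A$ are the $Y$-morphisms $Y_{(\xi')}\to Y_{(\xi)}$ \cite[VIII.7.9]{SGA4}. An arrow of $\sW$ is such a morphism together with a lift of its image, either from $G_\Q/I_v$ to $W_\Q/\theta_v(W^1_v)$, or from $G_{\mathbb F_p}$ to $W_{k(p)}$. If $\xi$ lies over $y\in Y$ and $v\in X$, then
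$$\Aut_\sW(\xi)=G_{k(y)}\times_{G_{k(v)}}W_{k(v)}.$$
The map $G_{k(y)}\to G_{k(v)}$ has open image, since $k(y)$ is finitely generated. This has two consequences.

First, if $v=0$ or $v\in S$, the image of $\Aut_\sW(\xi)$ in $\Aut_{\sW_\alpha}(\xi)$ is closed of finite index, hence open. Second, every morphism $Y_{(\xi')}\to Y_{(\xi)}$ lifts to $\sW$ after composition with an automorphism of $Y_{(\xi)}$. So $\sW$ is connected when $Y$ is. The homotopy pro-groups are then independent of the geometric base point up to isomorphism, and we often omit it.

\section{The Weil-\'etale homotopy type}\label{s-type}

\subsection{Passing to the limit}

The map $\deg$ defines a functor from $\sW_\alpha$ to the group $\R$, which is proper on each space of arrows. Let $R\in B_{\sW_\alpha}$ be the corresponding torsor. Thus $R(\xi)=\R$, and an arrow $g$ acts by translation by $\deg g$. Let $\mathcal P_\alpha$ be the category of objects $Z\to R$ such that each $Z(\xi)$ is a locally compact space, proper over $\R$. We keep the same name for an object and for its pull-backs.

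\begin{lem}\label{limit}
Let $A$ be a coefficient, and let $Z$ be an object of $\mathcal P_\alpha$ or the final object. Then
$$\varinjlim_{\beta\geq\alpha}\Gamma(B_{\sW_\beta}/Z,A)\simeq\Gamma(Y_W/Z,A).$$
\end{lem}

\begin{proof}
The category $\mathcal P_\alpha$ is stable under finite limits in $B_{\sW_\alpha}/R$ and contains the generators $h_\xi^\alpha\times T\to R$. So it is a site for this topos. The group $\deg\Aut(\xi)$ is cocompact in $\R$. Hence, for $Z\in\mathcal P_\alpha$, each $Z(\xi)$ is cocompact under $\Aut(\xi)$, and every cover of $Z$ has a finite subcover. Restriction maps $\mathcal P_\alpha$ into $\mathcal P_\beta$. Therefore $Y_W/R$ is the topos of sheaves on $\varinjlim\mathcal P_\alpha$, for the topology given by the finite covers at finite levels.

The sheaf $A$ on this site is the sheaf associated with the presheaf $Z\mapsto\varinjlim_\beta\Gamma(B_{\sW_\beta}/Z,A)$. For presheaves of $n$-truncated spaces, descent along a finite cover is expressed by a finite limit, which commutes with filtered colimits. So this presheaf is already a sheaf. This proves the lemma for $Z\in\mathcal P_\alpha$, and in particular for $Z=R\times T$.

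The sections over $(R/\Z)\times T$ are the homotopy fixed points of $\Z$ on the sections over $R\times T$. This is again a finite limit, so the lemma holds for $(R/\Z)\times T$. Finally, $R/\Z$ covers the final object, and its \v Cech nerve has terms $(R/\Z)\times(\R/\Z)^k$. One more finite limit gives the result for the final object.
\end{proof}

\subsection{The archimedean fibre}

By \cite[\S4]{FM}, $\bar Y_{et}$ is the topos of sheaves on the pairs $(U,D')$, where $U$ is \'etale over $Y$, the open set $D'\subset U(\C)/G_\R$ lies over $D$, and a point of $D'$ is real if and only if its image is. It contains $Y_{et}$ as an open subtopos, with closed complement $Sh(D)$. Base change gives complementary open and closed embeddings
$$j:Y_W\longrightarrow\bar Y_W,\qquad i:D_W:=Sh(D)\times B_\R\longrightarrow\bar Y_W .$$
Let $Sh(G_\R,\tilde D)$ be the topos of equivariant sheaves on $\tilde D$, and put
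$$\mathcal L=Sh(G_\R,\tilde D)\times_{B^{sm}_{G_\R}}B_{W_\R}.$$
The functor $U\mapsto U(\C)$ and the map $\theta_\infty$ give $a:\mathcal L\to Y_W$. The quotient maps give $b:\mathcal L\to D_W$. There is a natural transformation $b^*i^*\to a^*j^*$ over $\T$. On $\bar Y_{et}$ it is the inclusion of the preimage of $D'$ in $U(\C)$, on $\bar X_W$ it is $f_\infty$, and the two agree on $\bar X_{et}$. By adjunction we get $i^*j_*A\to b_*A$.

For $x\in D$ choose a lift $\xi\in\tilde D$. Let $G_x\subset G_\R$ be its stabilizer and $K_x\subset W^1_\infty$ the preimage of $G_x$. The action of $G_x$ on stalks and the map $\theta_\infty$ give a homomorphism $K_x\to\Aut_\sW(\xi)$. Let $p_x:\T\to D_W$ be the point given by $x$.

\begin{lem}\label{arch}
One has $\Pi(\mathcal L)\simeq\Sing(\tilde D)\hq W_\R$ and $\Pi(D_W)\simeq\Sing(D)\times B\R$. The points $p_x$ form a conservative family. For any coefficient $A$, the map $i^*j_*A\to b_*A$ is an equivalence, and $p_x^*b_*A\simeq\underline{\Map}(BK_x,A)$.
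\end{lem}

\begin{proof}
Let $M$ be an open subset of $D$ or of $\tilde D$. A sheaf on $Sh(M)\times\T$ is a functor of pairs $(O,T)$, with $O\subset M$ open, which is a sheaf in each variable. As $M$ is locally compact, it restricts to a sheaf on each space $M\times T$. So isomorphisms are detected by germs at the points of these spaces, and the $p_x$ are conservative.

The space $Y(\C)$ has an equivariant triangulation, so $M$ has a basis of contractible open sets. The functor $(O,T)\mapsto\Map(\Sing O,A(T))$ is a sheaf in each variable \cite[Appendix A]{HA}, and it equals $A(T)$ on this basis. It is therefore the pull-back of $A$. Descent along the universal torsors under $W_\R$ and $\R$ now gives the two homotopy types. It also shows that the stalk of $b_*A$ at $(x,m)\in D\times T$ is
$$\varinjlim_{O\ni x,\ T'\ni m}\Map\big((\Sing(\tilde O)\hq W^1_\infty)\times T',A\big),$$
where $\tilde O\subset\tilde D$ is the preimage of $O$ and $T'$ is a compact neighbourhood of $m$. For a cofinal family of $O$, the space $\tilde O$ deformation retracts onto the orbit of $\xi$. So restriction to $\xi$ gives $p_x^*b_*A\simeq\underline{\Map}(BK_x,A)$.

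We now compute the stalk of $j_*A$. A fibre product of topoi has a left exact site made of the diagrams $U_1\to U_0\leftarrow U_2$ in sites of the three topoi \cite[\S3]{Il}. So a stalk is the colimit of the sections over $U_1\times_{U_0}U_2$, where the $U_k$ run over compatible neighbourhoods of the three image points. In our case these neighbourhoods restrict to the following pro-objects away from infinity.
\begin{itemize}
\item In $\bar X_W$ the objects $h_\infty\times T'$ are cofinal. They restrict to $(h_0^{\sC_\lambda}/W^1_\infty)\times T'$.
\item In $\bar X_{et}$ we get $h_0^{\sG_\lambda}/G_\R$ in the same way.
\item In $\bar Y_{et}$ we get the system of \'etale $Y$-schemes with a $G_x$-invariant lift of $\xi$. It corepresents $\mathcal G\mapsto(\mathcal G_\xi)^{G_x}$ on constructible sheaves, so it is isomorphic to $\{N_\xi/G_x\}_\A$.
\end{itemize}
The group $G_\R$ acts freely on $h_0^{\sG_\lambda}$, and $W^1_\infty\to G_\R$ is onto. So the fibre product of these three objects is $(h^\alpha_\xi/K_x)\times T'$, which lies in $\mathcal P_\alpha$. By Lemma \ref{limit}, the stalk of $j_*A$ is
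$$\varinjlim_{\alpha,\,T'}\Gamma\big(B_{\sW_\alpha}/((h^\alpha_\xi/K_x)\times T'),A\big).$$
The group $K_x$ acts freely on $h^\alpha_\xi$, because it injects into $W_\lambda$. Since $\Gamma(h^\alpha_\xi\times B,A)=\Map(B,A)$ for $B\in\T$, descent identifies each term with $\Map(BK_x\times T',A)$. Restriction to $\xi$ takes the torsor $h^\alpha_\xi\to h^\alpha_\xi/K_x$ to the universal $K_x$-torsor. Hence this identification is again restriction to $\xi$, and $i^*j_*A\to b_*A$ is an equivalence on stalks.
\end{proof}

\subsection{Computation of the homotopy type}

\begin{proof}[Proof of Theorem \ref{A}]
Part (ii) follows from Theorem \ref{lim}, Lemma \ref{limit} and Lemma \ref{bar}. On $\bar Y_W$ we have the gluing formula $A\simeq j_*A\times_{i_*i^*j_*A}i_*A$. By Lemma \ref{arch}, it gives
$$\Gamma(\bar Y_W,A)\simeq\Gamma(Y_W,A)\times_{\Gamma(\mathcal L,A)}\Gamma(D_W,A),$$
which is (iii). We prove (i) in two steps.

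\medskip\noindent\textbf{Step 1: Connected generators.}
Let $\eta_1,\dots,\eta_s$ be geometric generic points of the irreducible components of $Y$. We only consider indices $\alpha$ for which $S$ contains the positive characteristics of these points. For $\beta\geq\alpha$, let $c_\beta\in\T$ be the sheaf of components of the realization of $h^\alpha_\xi$, regarded as an object of $B_{\sW_\beta}$. Every object of $\sW_\beta$ maps to some $\eta_k$, so $c_\beta$ is a quotient of
$$\coprod_k\Aut_{\sW_\beta}(\eta_k)\backslash\sW_\alpha(\xi,\eta_k).$$
By \S\ref{weilcat}, the image of $\Aut_{\sW_\beta}(\eta_k)$ in $\Aut_{\sW_\alpha}(\eta_k)$ contains an open subgroup of finite index which does not depend on $\beta$. This subgroup has finitely many orbits on $\sW_\alpha(\xi,\eta_k)$, and they are open. By Theorem \ref{mostert}, the $c_\beta$ are therefore finite sets of bounded cardinality. So the pro-set $\{c_\beta\}$ is isomorphic to a finite set $c$. Lemma \ref{limit} gives
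$$\Hom_{Y_W}(h_\xi^\alpha\times T,A)=\Hom_\T(c\times T,A)\qquad(A\in\T).$$
Each fibre $\mathcal N$ of $h^\alpha_\xi\to c$ thus satisfies $\Hom(\mathcal N\times T,A)=A(T)$, and the objects $\mathcal N\times T$ generate $Y_W$.

\medskip\noindent\textbf{Step 2: The left adjoint.}
By Step 1, $t^*$ has a left adjoint $t_!$ on $Y_W$, and $t_!(\mathcal N\times B)=B$ for all $B\in\T$. To see that it is $\T$-indexed, we must check that $t_!(Z\times_AB)\to t_!Z\times_AB$ is invertible for $B\to A$ in $\T$ and $Z\to A$ in $Y_W$. Both sides commute with colimits in $Z$, so we may take $Z=\mathcal N\times T$. Then $Z\to A$ comes from a map $T\to A$, and both sides equal $T\times_AB$. So $Y_W$ is locally connected. It is connected because $t_!$ of the final object is $\{\pi_0|\sW_\alpha|\}=*$.

For $A\in\T$, Lemma \ref{arch} and Remark \ref{kill} give $A\simeq j_*A$ on $\bar Y_W$. Hence $t_!j^*$ is an indexed left adjoint for $\bar Y_W$, and it preserves the final object.
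\end{proof}

\begin{cor}\label{pi1}
If $Y$ is connected, $\pi_1(\bar Y_W)$ is the system of the quotients of the groups $\pi_1|\sW_\alpha|$ by the normal subsheaves generated by the images of the $K_x$, $x\in D$.
\end{cor}

\begin{proof}
By Lemma \ref{arch} and Remark \ref{kill}, $BG\to j_*BG$ is a monomorphism, and a $G$-torsor on $Y_W$ lies in its image if and only if every $K_x\to G$ is trivial.
\end{proof}

In positive characteristic we recover what one expects from \cite[\S3]{FM}.

\begin{cor}\label{charp}
If $Y$ is connected and $Y_\Q=\emptyset$, then all the $\pi_n(Y_W)$ are pro-discrete. For $n\geq2$ they are the \'etale homotopy pro-groups of $Y$.
\end{cor}

\begin{proof}
The scheme $Y$ lies over one prime $p$. For $p\in S$, the category $\sW_\alpha$ is discrete, and $|\sW_\alpha|$ is the homotopy fibre product of $|\sD_\A|$ and $B\Z$ over the classifying space of a finite cyclic group. The system $\{|\sD_\A|\}$ is the \'etale homotopy type, by \cite{BGH} or by the argument of Lemma \ref{limit}.
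\end{proof}

\section{The Weil-\'etale fundamental group}\label{s-pi1}

In this section $Y$ is connected.

\subsection{Normal subgroups}

The quotient in $\T$ of a locally compact group by a normal subsheaf need not be a space. The following lemma plays the role of \cite[\S4.3]{M}. Let $\Delta$ be a countable discrete group. We call a subgroup of $\Delta\times W_\lambda$ \emph{inertial} if it is an open subgroup of $\Delta\times J$, for some conjugate $J$ of some $J_v$.

\begin{lem}\label{normal}
Let $G$ be an open subgroup of $\Delta\times W_\lambda$, and let $(H_i)$ be a family of inertial subgroups contained in $G$. The abstract normal subgroup $N$ of $G$ generated by the $H_i$ is closed, and it represents the smallest normal subsheaf of $G$ containing them. Hence the quotient in $\T$ is the locally compact group $G/N$.
\end{lem}

\begin{proof}
We may assume that the family is stable under conjugation. Let $G'$ be the image of $G$ in $W_\lambda$, and put $C=G\cap(1\times C_{L,S})$. Open subgroups of $W_\lambda$ contain $z(\R)$ and have finite index. So $C$ has finite index in $G'$, and $C=C^1\times z(\R)$ with $C^1$ compact. Moreover the groups $J$ fall into finitely many classes under conjugation by $G'$, and there are only finitely many groups $J\cap C$.

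Each $H_i\cap C$ is open in one of the compact groups $J\cap C$. Hence finitely many of the $H_i\cap C$ generate the same group as all of them. For $h\in H_i$, the set of commutators $[h,C]=[h,C^1]$ is the image of an endomorphism of $C^1$, which depends only on the image of $h$ in $G_\lambda$. Let $B\subset C$ be generated by all the $H_i\cap C$ and all these $[h,C]$. It is normal in $G$. It is the image of a continuous homomorphism from a finite product of groups $H_i\cap C$ and copies of $C^1$. So $B$ is compact, and this homomorphism has local sections by Theorem \ref{mostert}. It follows that $B\subset N$, and that $B$ lies in every normal subsheaf containing the $H_i$.

Let $\Sigma\subset G'/B$ be the union of the images of the $H_i$. For each $J$ that occurs, $B\cap J$ is open in $J$, so $J\cap G'$ has finite image in $G'/B$. Thus $\Sigma$ consists of finitely many conjugacy classes of torsion elements. These classes are finite, since $\Sigma$ centralizes $C/B$. By Dietzmann's lemma \cite[\S14.5]{Ro}, a finite set of torsion elements which is stable under conjugation generates a finite group $\Phi$. So $N/B$ lies in the discrete subgroup $\Delta\times\Phi$ of $\Delta\times G'/B$. Hence $N$ is closed and $B$ is open in $N$. A normal subsheaf containing the $H_i$ contains $B$ and every point of $N$, so it contains the sheaf $N$.
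\end{proof}

\subsection{A presentation at finite level}

\begin{prop}\label{pres}
Let $\sD'\subset\sD_\A$ be a full subcategory whose objects lie outside $S$, such that every $N_\xi$ restricts to a connected functor on $\sD'$. Let $\eta\in\sD'$ and $\Delta=\pi_1(|\sD'|,\eta)$. Then $\pi_1(|\sW_\alpha|,\eta)$ is the quotient of $\Delta\times_{G_\lambda}W_\lambda$ by the normal subgroup generated by inertial subgroups $H_{\xi,\alpha}$, one for each $\xi$. If $\eta$ is the only object of $\sD'$, then $\Aut_{\sW_\alpha}(\eta)$ acts transitively on $\sW_\alpha(\xi,\eta)$, and $H_{\xi,\alpha}$ is a stabilizer.
\end{prop}

\begin{proof}
Let $\sW'\subset\sW_\alpha$ be the full subcategory with the same objects as $\sD'$. For $\xi$ over $v$, let $P_\xi$ and $P'_\xi$ be the realizations of the restrictions of $h_\xi^\alpha$ to $\sW'$ and of $N_\xi$ to $\sD'$. We claim that
$$|\sW'|\simeq|\sD'|\times_{BG_\lambda}BW_\lambda,\qquad P_\xi\simeq P'_\xi\times_{B\bar J_v}BJ_v .$$
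Indeed, the first nerve is a strict pull-back along the nerve of $W_\lambda\to G_\lambda$. The second is a strict pull-back along the map from the action groupoid of $W_\lambda$ on $W_\lambda/J_v$ to that of $G_\lambda$ on $G_\lambda/\bar J_v$. Both maps are Kan fibrations on stalks, which gives the claim.

Thus $\pi_1|\sW'|=\Delta\times_{G_\lambda}W_\lambda$. Since $J_v\to\bar J_v$ is onto, $P_\xi$ is connected, with fundamental group $\pi_1(P'_\xi)\times_{\bar J_v}J_v$. The image $H_{\xi,\alpha}$ of this group in $\pi_1|\sW'|$ has the form $\Delta_\xi\times_{G_\lambda}wJ_vw^{-1}$ with $\Delta_\xi\subset\Delta$, so it is inertial.

Let $u:B_{\sW'}\to B_{\sW_\alpha}$ be the inclusion. By Lemma \ref{bar}, the value of $u_*A$ at $\xi$ is $\underline{\Map}(P_\xi,A)$. By Remark \ref{kill}, $A\simeq u_*A$ for $A\in\T$, so $|\sW'|$ is connected. By the same remark, the torsors on $B_{\sW_\alpha}$ are those torsors on $B_{\sW'}$ which are trivial on every $\pi_1(P_\xi)$. We conclude by Lemma \ref{normal}.
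\end{proof}

\subsection{Normal schemes}

Let $Y$ be normal and flat over $\Z$, with function field $E$. Choose an algebraic closure $\bar E\supset\bar\Q$, and let $\eta$ be the corresponding geometric point. Then $\Aut_\sW(\eta)=W_E$.

Let $x$ be a point of $Y$ or of $D$, lying over $v\in\bar X$. Let $E_x$ be the union of the function fields of the connected \'etale neighbourhoods of $x$, if $x\in D$, or of a geometric point over $x$, if $x\in Y$. It contains $\bar\Q^{I_v}$. Choose an $E$-embedding $E_x\to\bar E$, and an element $w\in W_\Q$ which induces its restriction to $\bar\Q^{I_v}$. We call the subgroups
$$I_x^W:=\Gal(\bar E/E_x)\times_{G_\Q}w\,\theta_v(W^1_v)\,w^{-1}\subset W_E$$
the \emph{Weil inertia groups} of $\bar Y$.

\begin{defn}\label{def-W}
For a finite Galois extension $E'/E$ and a level $\lambda$, take the image of $W_E$ in $\Gal(E'/E)\times W_\lambda$. Let $W(\bar Y,E',\lambda)$ be its quotient by the closed normal subgroup generated by the images of all Weil inertia groups. We set $\underline W(\bar Y)=\{W(\bar Y,E',\lambda)\}$.
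\end{defn}

The transition maps have local sections by Theorem \ref{mostert}, so this pro-group is strict. If $E$ is a number field contained in $L$ and $S$ is large enough, then $W(\bar Y,L,\lambda)$ is the group $W(\bar Y,L)$ of \cite[\S4.2]{M}.

\begin{lem}\label{open}
The image of $I^W_x$ in $\Gal(E'/E)\times W_\lambda$ is inertial.
\end{lem}

\begin{proof}
The image is compact, so it suffices to show that $I_x^W$ maps onto a subgroup of finite index in $w\theta_v(W^1_v)w^{-1}$. This is clear for $v=0$ and $v=\infty$. For $v=p$, we must show that the algebraic closure of $\bar\Q^{I_p}$ in $E_x$ has finite degree. The strict local ring at $x$ is a normal noetherian domain in which $p$ is a non-zero non-unit. A prime of height one containing $p$ gives a normalized discrete valuation of $E_x$, with some value $e>0$ at $p$. Every finite extension of $\bar\Q^{I_p}$ is totally ramified, so its degree divides $e$ if it is contained in $E_x$.
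\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
\textbf{Step 1: The finite levels.}
Since $Y$ is normal, a constant sheaf is the direct image of its restriction to $\Spec E$. Hence $G_E$ acts transitively on the stalk at $\eta$ of the connected sheaf $N_\xi$, and Proposition \ref{pres} applies with $\sD'=\{\eta\}$. By Lemma \ref{exo} and normality, $\Delta=\Gal(E'/E)$ for some $E'$. The pairs $(E',\lambda)$ obtained in this way are cofinal. Put $V_\alpha=\Aut_{\sW_\alpha}(\eta)$.

For $\xi$ over $x\in Y$, an arrow $s:\xi\to\eta$ of $\sW$ consists of an embedding of $E_x$ and a coset $w\theta_v(W_v^1)$ as above. Its stabilizer is $I_x^W$. For $x\in D$ with lift $\xi$, the group $I_x^W$ is in the same way the stabilizer of an orbit $sK_x\subset\sW(\xi,\eta)$. Since $W_E$ acts transitively on $\sW(\xi,\eta)$, the relation $gs=sk$ defines a surjection $g\mapsto k$ from $I_x^W$ onto $K_x$. So, using the path $s$, the groups $I^W_x$ and $K_x$ have the same image in the locally compact group $\pi_1|\sW_\alpha|$.

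Corollary \ref{pi1}, Theorem \ref{mostert} and Lemma \ref{normal} now give
$$\pi_1(\bar Y_W,\eta)\simeq\{V_\alpha/N_\alpha\}.$$
Here $N_\alpha$ is the normal subgroup generated by the $H_{\xi,\alpha}$ and by the images of the $I_x^W$ with $x\in D$.

\medskip\noindent\textbf{Step 2: Comparison of the two systems.}
Let $V'_\alpha\subset V_\alpha$ be the image of $W_E$, and write $W(\bar Y,E',\lambda)=V'_\alpha/N'_\alpha$. There are compatible maps $V'_\alpha/N'_\alpha\to V_\alpha/N_\alpha$. They form an isomorphism of pro-groups provided that, for each $\alpha$, there is $\beta\geq\alpha$ such that $V_\beta$ maps into $V'_\alpha$ and $N_\beta$ maps into $N'_\alpha$.

The maps $V_\beta\to V_\alpha$ are proper, so the intersection of their images is $V'_\alpha$. This group has finite index by \S\ref{weilcat}. Hence $V_\beta$ maps onto $V'_\alpha$ for large $\beta$, which we now assume.

Fix $\xi$ over $x\in Y$ and an arrow $s:\xi\to\eta$ of $\sW$. The stabilizers $H_{\xi,\beta}$ of $s$ are compact, with limit $I_x^W$. So their images in $H_{\xi,\alpha}$ decrease to the image of $I^W_x$, which has finite index by Lemma \ref{open}. Thus $H_{\xi,\beta}$ maps into $N'_\alpha$ for some $\beta=\beta(\xi)$. By conjugacy, the same holds for $H_{\xi',\beta'}$ whenever $\beta'\geq\beta$ and $\xi'$ lies in the stratum of $\xi$ at level $\beta$. These strata are constructible, and $Y$ is compact for the constructible topology. So one $\beta$ works for all $\xi$. The groups $I_x^W$ with $x\in D$ map into $N'_\alpha$ by definition.
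\end{proof}

\begin{cor}
Let $Y$ be normal, connected and flat over $\Z$. For any locally compact abelian group $A$,
$$H^1(\bar Y_W,A)=\varinjlim\Hom_{cont}(W(\bar Y,E',\lambda),A).$$
If $\Q$ is algebraically closed in $E$ and $Y$ has no non-trivial finite \'etale cover, for instance if $Y=\mathbb P^n_\Z$, then $\pi_1(\bar Y_W)\simeq\R$.
\end{cor}

\begin{proof}
Only the last claim needs a proof. A finite quotient of $G=W(\bar Y,E',\lambda)$ by an open subgroup comes from a finite \'etale cover of $Y$, so it is trivial. As $G$ has an abelian open subgroup of finite index, it is abelian. The kernel of the surjection $W_E\to W_\Q$ has finite image $\Phi$ in $G$, and $G/\Phi$ is a quotient of $W_\Q^{ab}=\R\times\hat\Z^\times$. So the kernel of $\deg:G\to\R$ is profinite. It is a direct factor of $G$, with complement $z(\R)$, hence it is trivial.
\end{proof}

\subsection{Local compactness}

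\begin{prop}\label{notlc}
If $Y$ is connected and $Y_\Q$ has at least two connected components, then $\pi_1(Y_W)$ is not locally compact.
\end{prop}

\begin{proof}
For large $S$ we have $Y[1/S]=U_1\sqcup U_2$, where each $U_k$ has a geometric point $\xi_k$ of characteristic zero. Take such an $\alpha$ with $U_1,U_2\in\A$. There are then no arrows of $\sW_\alpha$ between points of $U_1$ and points of $U_2$. Give $\Lambda=\log\Q_{>0}$ the discrete topology, and let $Q$ be the free product in $\T$ of two copies of the sheaf $\R/\Lambda$.

Send an arrow $g$ with target in $U_k$ to $\deg g$ in the $k$-th factor of $Q$, and send all other arrows to $1$. The latter have degree in $\Lambda$, so this is a functor. It defines a morphism $\pi_1(Y_W,\xi_1)\to Q$.

Suppose that this morphism factors as $\pi_1|\sW_\beta|\to G\to Q$ with $G$ locally compact. The automorphisms $(1,z(r))$ of $\xi_1$ and $\xi_2$, together with a path between these points, give continuous homomorphisms $z_1,z_2:\R\to G$. Put $g_r=z_1(r)z_2(r)$. Its image in $Q(*)=(\R/\Lambda)*(\R/\Lambda)$ maps to $(r,r)$ in the direct product. For $r\notin\Lambda$, this image is therefore not conjugate to an element of a factor, and its $k$-th power has length at least $2k$.

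On the other hand, the map $G\to Q$ is a section of $Q$ over $G$. On some neighbourhood of $1$ it is given by a word of some length $\ell$ in sections of the two factors. Fix $k>\ell$. For small $r\notin\Lambda$, the element $g_r^k$ lies in this neighbourhood, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Assume (b). This condition passes to \'etale $Y$-schemes, so it is enough to treat $\bar Y$. By Corollary \ref{charp} we may suppose that $Y_\Q\neq\emptyset$. Then (b) says that constant sheaves on $Y$ are the direct images of their restrictions to $Y_\Q$. So a sheaf is connected if and only if its restriction to $Y_\Q$ is. In particular $N_\xi\times Y[1/S]$ is connected, since $N_\xi$ is. Proposition \ref{pres} therefore applies to the category $\sD'$ of all geometric points outside $S$. It contains the complex points. Each $K_x$ embeds in $\Delta\times_{G_\lambda}W_\lambda$ as an inertial subgroup, because it contains the identity component of $W^1_\infty$. Corollary \ref{pi1} and Lemma \ref{normal} give (a).

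Assume that (b) fails. By Proposition \ref{notlc}, it suffices to find a connected affine \'etale $Y$-scheme $U$ such that $U_\Q$ has at least two components. If some $Y_{(\xi)}\otimes\Q$ carries a non-trivial idempotent, then so does $U_\Q$ for a small \'etale neighbourhood $U$ of $\xi$, and we are done.

Otherwise some $Y_{(\xi)}\otimes\Q$ is empty. The reduced closure $H$ of $Y_\Q$ is then non-empty and does not contain every point of $Y$. As $Y$ is connected, some irreducible component $Y'\not\subset H$ meets $H$, say at $x$. Let $V$ be an affine neighbourhood of $x$, and let $y$ be a closed point of $V\cap Y'$ outside $H$. The map $u\mapsto u^2-u$ is not surjective on the finite field $k(y)$. So there is a function $f$ on $V$ which vanishes on $H\cap V$ and for which $u^2-u-f(y)$ is irreducible.

The equation $u^2-u=f$ defines an \'etale double cover of $V[1/(1+4f)]$, an open set which contains $x$ and $y$. This cover is split over $H$ by $u=0$ and $u=1$. It is connected over $Y'$, because its fibre at $y$ is. So one of its connected components $U$ contains both points above $x$. Then $U_\Q$ is the disjoint union of the loci $u=0$ and $u=1$, and both are non-empty.
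\end{proof}

\section{The higher homotopy groups}\label{s-higher}

The central subgroup $z(\R)$ moves a specialization arrow without changing the inertia group that fixes it. A loop given by an inertia element therefore bounds a continuous family of discs, and two such discs form a sphere. We show that these spheres and their Whitehead products are non-trivial.

\begin{proof}[Proof of Theorem \ref{D}]
\textbf{Step 1: A path of spheres.}
Choose $\eta\in Y(\bar\Q)$. For almost all $p$, it extends to the strict henselization of $\Z$ at $p$, viewed inside $\bar\Q^{I_p}$. Fix such an odd prime $p$, and let $\xi$ be the image of the closed point. We obtain an arrow $s:\xi\to\eta$ of $\sW$ lying over the trivial coset, and an action of $W^1_p$ on $\eta$ which fixes $s$. Fix a level $\lambda$ with $\sqrt p\in L$. Let $\chi:J_p\to\Z/2$ be given by the action on $\sqrt p$, and choose $\tau\in W^1_p$ with $\chi(\tau)\neq0$.

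Let $\mathsf E$ be the category with objects $a,b,c$, with $\Aut(c)=\Z$, one arrow $a\to c$, one arrow $b\to c$, and no other non-identity arrows. Its nerve is the union of two cones on $B\Z$, so $|\mathsf E|\simeq S^2$. For $r\in\R$ and $\beta$ above $\lambda$, define $\sigma_r:\mathsf E\to\sW_\beta$ by
$$a,b\mapsto\xi,\qquad c\mapsto\eta,\qquad 1\mapsto\tau,\qquad(a\to c)\mapsto s,\qquad(b\to c)\mapsto z(r)s .$$
This is a functor because $z(r)$ is central. It depends continuously on $r$, so it gives a family of pointed maps $\R\times S^2\to|\sW_\beta|$. The map $\sigma_0$ is null-homotopic, since it factors through the full subcategory on $a$ and $c$, which has an initial object.

Choose $0<r_1<\dots<r_{n-1}<\log p$. The iterated Whitehead product
$$\omega(r)=[\sigma_{rr_1},[\sigma_{rr_2},\dots,\sigma_{rr_{n-1}}]]$$
is a section of $\pi_n|\sW_\beta|$ over $\R$, and $\omega(0)=0$. For $n=2$ we simply take $\omega(r)=\sigma_{rr_1}$.

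\medskip\noindent\textbf{Step 2: A homomorphism which detects $\omega(1)$.}
Since $A\mapsto A(*)$ is a point of $\T$, the group $(\pi_n|\bar\sC_\lambda|)(*)$ is $\pi_n$ of the nerve of $\bar\sC_\lambda$ with its topology forgotten. Let $\tilde\sC$ be the discrete category with objects $(v,r)\in\bar X\times\R$ and with an arrow $g:(v,r)\to(v',r+\deg g)$ for each $g\in\bar\sC_\lambda(v,v')$. Its nerve is a covering space of the previous one, so it has the same $\pi_n$.

A skeleton of $\tilde\sC$ consists of the object $o=(0,0)$, with automorphism group $W^1_\lambda=\ker(\deg)$, and of the objects $(v,r)$ with $v\in S$, where $r$ runs over representatives of $\R/\deg W_{k(v)}$. We choose $0,-r_1,\dots,-r_{n-1}$ among the representatives for $p$. The only non-identity arrows out of $(v,r)$ go to $o$. They form a transitive $W^1_\lambda$-set, in which $z(-r)J_v$ has stabilizer $J_v$. So $|\tilde\sC|$ is obtained from $BW^1_\lambda$ by attaching one cone on $BJ_v$ for each $(v,r)$, all groups now being discrete.

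The lift of $\sigma_{r_k}$ sends the equator to the loop $\tau$, and sends the two hemispheres to the cones on this loop with vertices $(p,0)$ and $(p,-r_k)$. Collapse the complement of the open cones with vertices $(p,-r_1),\dots,(p,-r_{n-1})$, and then apply $\chi$. This gives a map
$$|\tilde\sC|\longrightarrow\Sigma P,\qquad P=\bigvee_{k=1}^{n-1}B(\Z/2).$$
It takes $\sigma_{r_k}$ to the suspension of the non-trivial loop of the $k$-th summand. Let $x_k\in H_1(P,\mathbb F_2)$ be the class of this loop. Composing with the Hurewicz map of $\Omega\Sigma P$ gives a homomorphism
$$\epsilon:(\pi_n|\bar\sC_\lambda|)(*)\longrightarrow H_{n-1}(\Omega\Sigma P,\mathbb F_2).$$
By the theorems of Bott--Samelson and Samelson \cite[Chapters VII and X]{Wh}, $H_*(\Omega\Sigma P,\mathbb F_2)$ is the tensor algebra on $\tilde H_*(P,\mathbb F_2)$, and Whitehead products go to commutators. So for every $\beta$, the image of $\omega(1)$ under $\epsilon$ is $[x_1,[x_2,\dots,x_{n-1}]]$. This is non-zero, since $x_1x_2\cdots x_{n-1}$ occurs in it with coefficient $1$.

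\medskip\noindent\textbf{Step 3: Conclusion.}
Suppose that $\pi_n(\bar Y_W)$ is locally compact. The morphism $Y_W\to B_{\bar\sC_\lambda}$ factors through $\bar Y_W$. By Theorem \ref{A}(ii), there are then an index $\beta$, a locally compact group $G$ and a factorization
$$\pi_n|\sW_\beta|\longrightarrow G\longrightarrow\pi_n|\bar\sC_\lambda|$$
of the natural map. Let $G_1\subset G$ be the closure of the image of the abelian group $(\pi_n|\sW_\beta|)(*)$. The section $\omega$ gives a continuous path in $G_1$ starting at the identity. So the image of $\omega(1)$ lies in the identity component of $G_1$. A connected locally compact abelian group is divisible, so every homomorphism from it to an $\mathbb F_2$-vector space is zero. This contradicts Step 2.
\end{proof}

\begin{cor}
Let $Y$ be a connected normal arithmetic scheme, flat over $\Z$, and let $n\geq1$. Then $\pi_n(\bar Y_W)$ is locally compact if and only if $n=1$.
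\end{cor}

\begin{proof}
Combine Theorems \ref{B} and \ref{D}.
\end{proof}

\end{document}
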